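# Convex Polyhedral Surfaces with Large Chromatic Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study how many colors are needed for a map whose countries are convex polygons in space, glued along their sides. We show that no fixed number is enough, by constructing for every $\gamma$ a closed polyhedral surface of genus $\gamma$ whose faces are convex and need at least $\log^*\gamma-3$ colors. This answers a question of Thomassen in the negative. We also show that if the surface may have a boundary, then its adjacency graph can have arbitrarily large girth and chromatic number at the same time. Moreover, in that case all polygons can be nearly horizontal.

**Keywords:** Contact graphs · Polyhedral surfaces · Convex polygons · Graph coloring

## 1 Introduction

A contact representation turns a graph into a map, with a region for each vertex and a common border for each edge. For polygons in the plane, such maps are well understood. Their graphs are the planar graphs, so four colors suffice [1], and Duncan *et al.* [8] showed that convex regions with at most six sides can represent all of them.

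Here we let the polygons leave the plane. They lie in $\mathbb{R}^3$, they do not cross, and two of them are adjacent when they share a side. The faces of a polyhedron of any genus are the standard example. If the polygons need not be convex, then every graph can be represented [2], and nothing can be said about the number of colors.

Convexity is a real restriction. Five convex polygons cannot be pairwise adjacent [2], so large cliques, the usual reason for needing many colors, do not occur. Is there an analogue of the four color theorem for convex polygons in space? Is there one at least when the polygons form a closed surface? The coloring problem for such surfaces goes back to Barnette [3]. Thomassen [17] asked for a bound that does not depend on the genus, and Arseneva *et al.* [2] take up the question for surfaces with boundary. To the best of our knowledge, both versions have remained open.

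### 1.1 Our Contribution

We answer both versions in the negative. Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(h+1)=2^{\mathrm{tow}(h)}$, and let $\log^*\gamma$ be the least $h\ge 0$ with $\mathrm{tow}(h)\ge\gamma$. Our main result is the following:

**Theorem 1.** *For every integer $\gamma\ge0$ there is a closed polyhedral surface of genus $\gamma$ in $\mathbb{R}^3$ whose faces are convex and cannot be properly colored with fewer than $\log^*\gamma-3$ colors. Moreover, each of its vertices has degree three or four.*

For surfaces with boundary, we can also exclude short cycles and sharp folds.

**Theorem 2.** *For all $k$ and $g$ there is a side-to-side family of convex polygons in $\mathbb{R}^3$ whose contact graph has chromatic number at least $k$ and girth at least $g$. Moreover, all polygons can be made arbitrarily close to horizontal, and all dihedral angles arbitrarily close to $\pi$.*

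The geometric idea resembles the hexagon algorithm of Duncan *et al.* [8]. That algorithm keeps every region that still needs neighbors exposed on an *active front*. It creates new adjacencies by cutting thin pieces off exposed regions, which preserves both convexity and the earlier adjacencies. We keep one tip of every polygon exposed, and we clip it to make room for a new neighbor. The additional step is a shear that exposes a fresh tip on every polygon, old and new, so that the process can be repeated.

In Section 2 we describe the graphs, and in Section 3 we represent them by touching polygons. In Section 4 we turn these representations into surfaces and prove both theorems.

### 1.2 Related Work

Heawood's bound [11] shows that $O(\sqrt{\gamma})$ colors suffice on a closed surface of genus $\gamma\ge1$. Szilassi's torus [16] has seven pairwise adjacent faces, but they are not all convex.

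The closest work to ours is that of Arseneva *et al.* [2], who study the graphs of convex polygons that share sides. They show that $K_5$ and $K_{5,81}$ cannot be represented, while $K_{4,4}$ and $K_{3,5}$ can. Schulz [15] later excluded $K_{3,250}$, which bounds the number of edges by $O(n^{5/3})$. In the other direction, the surfaces of McMullen, Schulz and Wills [13] show that all hypercubes can be represented; the construction in [2] does this by repeatedly cutting off corners and reflecting. Thus there is no constant bound on the minimum degree. Hypercubes are bipartite, however, so they say nothing about colors.

Other kinds of contact behave differently. Every graph can be represented by convex polygons that touch at corners [10], and arbitrarily many convex solids can touch pairwise along faces [4]. Contact graphs of axis-parallel boxes have unbounded chromatic number [12, 14]. None of these constructions produces convex polygons that share sides.

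Our graphs come from Tutte's construction, published under the name Blanche Descartes [7]. Davies [5] realized this construction with boxes and lines by attaching a scaled copy of the previous configuration to each homothetic copy of a pattern, using a sparse form of Gallai's theorem. Davies *et al.* [6] took a related route for tangent circles. We follow the same plan. Since approximate copies of the pattern are enough for us, we can replace Gallai's theorem by a standard pigeonhole argument. To remove short cycles we use the deletion method of Erdős and Hajnal [9].

### 1.3 Preliminaries

***Touching Polygons:*** From now on, a *polygon* is a convex polygon of positive area in $\mathbb{R}^3$, and its *sides* are the maximal segments in its boundary. A *touching family* is a finite set of polygons with the following properties:

- **(T1)** Two polygons are either disjoint, or they lie in different planes and meet in a segment of positive length that is contained in a side of each. This segment is their *contact*.
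- **(T2)** The contacts are pairwise disjoint, and no side contains two of them.

The *contact graph* has a vertex for each polygon and an edge for each contact. The family is *side-to-side* if every contact is an entire side of both its polygons. Side-to-side families are convex-polyhedral surfaces in the sense of [2].

***Closed Surfaces:*** A *closed polyhedral surface* is a finite set of polygons, called *faces*, whose union is a connected surface without boundary. Two faces must be disjoint or meet in a common corner or a common side, and faces with a common side must not be coplanar. A coloring is *proper* if faces with a common side receive different colors.

***Active Families:*** The $z$-axis points up, and the *shadow* of a set is its projection to the $xy$-plane. A polygon is *vertical* if its plane is parallel to the $z$-axis. A touching family is *active* if it meets two further conditions:

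- **(A1)** No polygon is vertical, and the shadows of two touching polygons lie on opposite sides of the line through the shadow of their contact.
- **(A2)** Each polygon has a unique point of largest $y$-coordinate, called its *tip*. The closed vertical ray going up from the tip meets no other polygon.

Condition (A2) is analogous to the active front. Condition (A1) will also allow us to close the surface at the end.

## 2 Lower Bound on the Number of Colors

In this section we describe the graphs that we are going to represent. They are built by Tutte's construction, with one restriction imposed by the geometry. The new vertices are real numbers, and a copy of the old graph may be attached only to a set of roughly prescribed shape.

### 2.1 $k$ Colors Are Not Enough

Fix pairwise disjoint, nonempty, bounded open intervals $I_1,\dots,I_m$. A set $S$ of $m$ real numbers *fits* if there is an increasing affine map $\varphi:\mathbb{R}\to\mathbb{R}$ such that each interval $\varphi(I_i)$ contains one point of $S$. We denote this point by $S(i)$.

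A *$k$-frame* consists of a finite nonempty set $X\subset\mathbb{R}$ and a family $\mathcal S$ of fitting sets with union $X$, such that every coloring of $X$ with $k$ colors makes some member of $\mathcal S$ monochromatic. Its *incidence graph* is the bipartite graph that joins each $S\in\mathcal S$ to its points.

**Lemma 1.** *For every $k\ge1$ there is a $k$-frame with $|X|=m^k$ whose incidence graph is connected.*

*Proof.* Let $X_0$ be a single point and let $\mathcal S_0$ be empty. Let $X_k$ be the union of $m$ *blocks*, where the $i$-th block is an image of $X_{k-1}$ inside $I_i$ under an increasing affine map. Let $\mathcal S_k$ consist of the images of the members of $\mathcal S_{k-1}$ in all blocks, together with all sets that have one point in each block. All these sets fit, and the sets of the second kind already cover and connect $X_k$.

Color $X_k$ with the colors $1,\dots,k$. If color $k$ occurs in every block, as it must when $k=1$, then a set of the second kind is monochromatic. Otherwise some block uses at most $k-1$ colors, and it contains a monochromatic member by induction. ∎

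Given a graph $H$ with vertices $1,\dots,m$ and a frame $(X,\mathcal S)$, we define the *extension* $H^+$ as follows. Start with $X$ as an independent set. For each $S\in\mathcal S$, add a new copy $H_S$ of $H$, and join vertex $i$ of $H_S$ to $S(i)$ for every $i$.

**Lemma 2.** *If $\chi(H)\ge k$ and $(X,\mathcal S)$ is a $k$-frame, then $\chi(H^+)\ge k+1$.*

*Proof.* Suppose that $H^+$ has a proper coloring with $k$ colors. Then some $S\in\mathcal S$ is monochromatic. Every vertex of $H_S$ has a neighbor in $S$, so $H_S$ is properly colored with the other $k-1$ colors, a contradiction. ∎

### 2.2 Short Cycles Are Not Needed

For Theorem 2 we use a sparser frame.

**Lemma 3.** *Let $m\ge2$, $k\ge1$ and $g\ge3$. There is a $k$-frame whose incidence graph has no cycle of length less than $2g$. For this frame, if $H$ has girth at least $g$, then so does $H^+$.*

*Proof.* Start with a $k$-frame $(X,\mathcal S)$ from Lemma 1. Since the intervals are open, a fitting set still fits after its points are moved slightly. We can therefore replace the points of $X$ by disjoint clusters of $L$ points each, so that replacing every point of a member of $\mathcal S$ by any point of its cluster gives a fitting set. Call the sets obtained in this way *candidates*. Keep each candidate independently with probability $p=L^{1-m+1/g}$, and let $L$ tend to infinity.

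Fix a $k$-coloring of the $|X|L$ new points, and give each point of $X$ a most frequent color of its cluster. Some member of $\mathcal S$ is monochromatic, so at least $(L/k)^m$ candidates are monochromatic. The expected number of these that we keep is at least $\nu=k^{-m}L^{1+1/g}$. For large $L$ we have $\nu\ge 2L$, and by Chernoff's bound we keep fewer than $L$ of them with probability at most $e^{-\nu/8}$. There are only $k^{|X|L}$ colorings. Hence, with probability tending to one, every coloring has at least $L$ monochromatic kept sets.

A cycle of length $2r$ in the incidence graph consists of $r$ points and $r$ distinct sets, each containing two of these points. The expected number of such cycles among the kept sets is
$$O\big(L^{r}L^{r(m-2)}p^r\big)=O(L^{r/g}),$$
which is $o(L)$ for $r<g$. So for large $L$ there is an outcome that has the property of the previous paragraph and fewer than $L$ cycles of length less than $2g$. Delete one set from each such cycle, and discard the points that are no longer covered. What remains is the required frame.

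Finally, consider a cycle of $H^+$ that does not lie in a single copy of $H$. Contract every copy to one node. The edges of the cycle that are incident to $X$ become a nonempty closed trail in the incidence graph, so there are at least $2g$ of them. ∎

## 3 Touching Polygons Representation

In this section we take an active family with contact graph $H$ and build an active family with contact graph $H^+$.

### 3.1 Construction Overview

The construction has three phases. First, we find for each polygon an interval of levels at which its tip can be clipped. These are the intervals $I_1,\dots,I_m$ of Section 2.

Second, we place one clipped copy of the family for each member of the frame, and we arrange the copies along a parabola. Each point $u\in X$ becomes a *curtain*, a polygon in the plane $y=u$ that hangs above the copies. Because the parabola is strictly convex, a convex curtain can reach down to any chosen copies and pass over all the others.

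Third, we apply a small shear that makes the whole family active again.

### 3.2 Clipping the Tips

Let $P_1,\dots,P_m$ be an active family with contact graph $H$. After scaling, we may assume that it lies in the open cube $(-1,1)^3$. Let $t_i=(x_i,y_i,z_i)$ be the tip of $P_i$. By (A2) and compactness, there is a $\rho>0$ such that, for every $i$, the *shaft*
$$B_i=[x_i-\rho,\,x_i+\rho]\times[y_i-\rho,\,y_i+\rho]\times[z_i-\rho,\,\infty)$$
meets no polygon other than $P_i$.

If $c$ is slightly smaller than $y_i$, then the cap $P_i\cap\{y\ge c\}$ lies within distance $\rho/2$ of $t_i$ and contains no other corner of $P_i$. We choose pairwise disjoint open intervals $I_1,\dots,I_m$ such that every $c\in I_i$ is a value of this kind for $P_i$.

To *clip* $P_i$ at $c\in I_i$ is to replace it by $P_i\cap\{y\le c\}$. The cap lies in the shaft, so clipping changes no contact. It creates one new side, which lies in the plane $y=c$ and contains no contact. Since $P_i$ is not vertical, this side has a finite slope $\mu_i=dz/dx$, the same for all $c$. We put
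$$M=2+\frac4\rho+\max_i|\mu_i|,\qquad \delta=\frac1{M+5},\qquad W=\{(x,y,z): z\ge M(1+|x|)\}.$$
The wedge $W$ is convex and lies above the cube $(-1,1)^3$.

### 3.3 Curtain Creation

Let $(X,\mathcal S)$ be any frame for $I_1,\dots,I_m$. Number its members $S_1,\dots,S_J$, and let $\varphi_j$ be an increasing affine map with $S_j(i)\in\varphi_j(I_i)$ for all $i$.

For each $j$, clip every $P_i$ at $\varphi_j^{-1}(S_j(i))$. Let $s_{ji}$ be the new side of $P_i$, and let $\sigma_{ji}$ be the middle third of $s_{ji}$. *Copy $j$* is the image of this clipped family under the affine bijection
$$\Phi_j(x,y,z)=\big(j+\delta x,\ \ \varphi_j(y),\ \ j^2+2j\delta x+\delta^2z\big).$$
This map takes upward vertical rays to upward vertical rays, so copy $j$ is a touching family that satisfies (A1). It lies in the slab $|x-j|<\delta$, and hence the copies are pairwise disjoint.

For $u\in X$, the *curtain* $K_u$ is the convex hull of

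- the two *anchors* $(0,u,0)$ and $(J+1,\,u,\,(J+1)^2)$, and
- the segments $\Phi_j(\sigma_{ji})$ for all $j$ and $i$ with $S_j(i)=u$.

All of these lie in the plane $y=u$, so the curtains are pairwise disjoint. Note that each copy contributes at most one segment to $K_u$.

We first describe how the rest of a curtain looks from one copy.

**Observation 1:** The map $\Phi_j^{-1}$ sends all anchors, and all segments $\Phi_l(\sigma_{li})$ with $l\ne j$, into $W$.

Indeed, each point in question has first coordinate $l+\delta x$ and third coordinate $l^2+2l\delta x+\delta^2z$, where $l\neq j$ is an integer and $|x|,|z|\le1$. For the anchors, $l\in\{0,J+1\}$ and $x=z=0$. Put $d=(l-j)/\delta$, so that $|d|\ge M+5$. After applying $\Phi_j^{-1}$, these two coordinates become $x'=d+x$ and $z'=d^2+2dx+z$. Therefore
$$z'\ \ge\ |d|(|d|-2)-1\ \ge\ M|d|+3|d|-1\ \ge\ M(|d|+2)\ \ge\ M(1+|x'|).$$

**Lemma 4.** *If $u\notin S_j$, then $K_u$ is disjoint from copy $j$. If $u=S_j(i)$, then $K_u$ meets only the $i$-th polygon of copy $j$, and it meets it exactly in $\Phi_j(\sigma_{ji})$. This segment is a side of $K_u$, and the rest of $K_u$ lies strictly above its line.*

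*Proof.* We apply $\Phi_j^{-1}$ to everything, so that copy $j$ lies in the cube $(-1,1)^3$. If $u\notin S_j$, then Observation 1 shows that the curtain lies in $W$, which misses the cube.

Now let $u=S_j(i)$. By Observation 1, every point of the curtain has the form
$$q=(1-\lambda)p+\lambda w,\qquad 0\le\lambda\le1,$$
where $p\in\sigma_{ji}$, and where $w\in W$ has the same $y$-coordinate as $p$.

At abscissa $x$, the line through $s_{ji}$ has height less than $1+|\mu_i|(1+|x|)$, which is less than $M(1+|x|)$. So $w$ lies strictly above this line, and so does $q$ unless $\lambda=0$. It follows that the curtain has positive area and that $\sigma_{ji}$ is one of its sides. The clipped polygon $P_i$ meets the plane of the curtain only in $s_{ji}$, so the two meet exactly in $\sigma_{ji}$.

It remains to exclude the other polygons of the copy. Suppose that $q$ lies in the cube. From $z(q)<1$ and $z(p)>-1$ we get $\lambda z(w)<2$, and hence
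$$|x(q)-x(p)|\ \le\ \lambda\,(1+|x(w)|)\ \le\ \frac{\lambda z(w)}{M}\ <\ \frac2M\ <\ \frac\rho2 .$$
Moreover, $y(q)=y(p)$ and $z(q)\ge z(p)$. Since $p$ is within distance $\rho/2$ of $t_i$, the point $q$ lies in the shaft $B_i$. Thus $q$ belongs to no polygon of the copy other than the $i$-th. ∎

By Lemma 4, the copies and the curtains together satisfy (T1); the two polygons at a new contact are not coplanar because only the curtain is vertical. Each new contact lies in just one polygon of a copy and in just one curtain, so it is disjoint from all other contacts. It lies on a new side of the former and is an entire side of the latter, so (T2) holds as well. We thus have a touching family $\mathcal F$ with contact graph $H^+$.

### 3.4 Restoring the Invariant

The family $\mathcal F$ is not active: its curtains are vertical, and its other polygons have lost their tips. One shear repairs both defects.

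**Lemma 5.** *For suitable $\varepsilon,\eta>0$, the image of $\mathcal F$ under*
$$(x,y,z)\mapsto(x,\ y+\varepsilon x+\eta z,\ z)$$
*is an active family with the same contact graph.*

*Proof.* The map is an affine bijection, so it preserves (T1), (T2) and the contact graph. We check (A1) and (A2) in the old coordinates. There, the new upward direction is $v=(0,-\eta,1)$, and tips are the maxima of $\psi=y+\varepsilon x+\eta z$. We choose $\varepsilon$ first. We then impose finitely many conditions on $\eta$, each of which holds for all sufficiently small $\eta>0$.

*Tips in the copies.* Let $P$ be the $i$-th polygon of copy $j$, and let $u=S_j(i)$. The maximum of $y$ on $P$ is attained exactly on the side $\Phi_j(s_{ji})$, whose ends have different $x$-coordinates. Let $r$ be the end with the larger one. For small $\varepsilon$, the point $r$ is the unique maximum of $y+\varepsilon x$ on $P$. We fix an $\varepsilon$ that works for all $P$. For small $\eta$, the point $r$ is also the unique maximum of $\psi$.

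The vertical ray going up from $r$ lies in $\Phi_j(B_i)$, in the slab of copy $j$, and in the plane $y=u$. It therefore misses every polygon other than $P$ and $K_u$. As all polygons are compact, the same holds for the ray from $r$ in direction $v$ when $\eta$ is small. This tilted ray also misses $K_u$. Indeed, $r\notin K_u$ because the contact is only the middle third of the side, and all other points of the ray have $y<u$.

*Tips of the curtains.* Every point of copy $j$ has $x<j+\delta$ and $z<(j+\delta)^2$. So the anchor $(J+1,u,(J+1)^2)$ is the unique maximum of both $x$ and $z$ on $K_u$, and hence of $\psi$. This anchor lies in no other polygon. The rest of the ray from it in direction $v$ has $z>(J+1)^2$ and is above all of $\mathcal F$. This proves (A2).

*Shadows.* No curtain is parallel to $v$, since $\eta\ne0$. For small $\eta$, no polygon of a copy is parallel to $v$ either.

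Consider a contact, and fix an interior point in each of its two polygons. Each polygon lies in a half-plane bounded by the line of the contact. So (A1) holds at this contact exactly when the plane spanned by that line and $v$ strictly separates the two points. For a contact inside a copy this is true when $\eta=0$, and therefore for small $\eta$.

A new contact lies on a line of the form $\{y=u,\ z=\alpha+\beta x\}$. The plane spanned by this line and $v$ is the zero set of
$$h=(y-u)+\eta\,(z-\alpha-\beta x).$$
By Lemma 4, $h>0$ at the interior point of the curtain. The interior point of the clipped polygon has $y<u$, so $h<0$ there for small $\eta$. This proves (A1). ∎

We summarize the three phases as follows.

**Lemma 6.** *Let $H$ be the contact graph of an active family of $m$ polygons. Then there are intervals $I_1,\dots,I_m$ such that, for every frame for these intervals, the extension $H^+$ is the contact graph of an active family.*

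### 3.5 Number of Polygons

We now iterate the construction and bound its size.

**Lemma 7.** *There are connected graphs $G_1\subset G_2\subset\cdots$ such that each $G_k$ is the contact graph of an active family, has chromatic number at least $k$, and has at most $\mathrm{tow}(k+2)$ edges.*

*Proof.* Let $G_1$ be a single vertex, represented by a horizontal triangle with a unique tip. Given $G_k$, take the intervals from Lemma 6 and the $k$-frame from Lemma 1, and let $G_{k+1}=G_k^+$. This graph is connected and contains $G_k$. By Lemma 2, its chromatic number is at least $k+1$.

Let $n_k$ be the number of vertices of $G_k$, and write $m=n_k$, so that $k\le m$. The frame has $m^k$ points and at most $m^{km}$ members. Using $m\le 2^{m-1}$, we obtain
$$n_{k+1}\ \le\ m^k+m^{km+1}\ \le\ 2m^{m^2+1}\ \le\ 2^{1+(m-1)(m^2+1)}\ \le\ 2^{m^3}.$$
The numbers $b_k=6n_k^3$ therefore satisfy $b_{k+1}\le2^{b_k}$. Since $b_1=6\le\mathrm{tow}(3)$, we get $b_k\le\mathrm{tow}(k+2)$, and $G_k$ has at most $b_k$ edges. ∎

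## 4 From Touching Polygons to Closed Surfaces

So far, a contact may be only part of a side, and the polygons do not enclose a solid. In this section we first trim the polygons and then thicken them.

### 4.1 Trimming the Polygons

**Lemma 8.** *Let $G$ be a subgraph of the contact graph of an active family. Then $G$ is the contact graph of a side-to-side family that satisfies (A1). Moreover, at each end of each contact, the shadows of both polygons have obtuse angles.*

*Proof.* Discard the polygons that are not vertices of $G$. For each edge of $G$, *mark* the middle third of its contact. For each remaining polygon $P$, let $P^\circ$ be obtained by shrinking $P$ towards an interior point by a factor $1-\kappa$, where $0<\kappa<1$. Replace $P$ by the convex hull $P'$ of $P^\circ$ and the marked segments of $P$.

Let $s$ be a side of $P$, and let $\ell$ be its line. The polygon $P^\circ$ misses $\ell$. So do the marked segments on other sides, as they lie in the relative interiors of those sides. By (T2), $s$ contains at most one marked segment. Hence $P'\cap\ell$ is this segment if there is one, and is empty otherwise.

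Since $P'\subseteq P$, two new polygons can meet only within their old contact. They therefore share an entire side if they are adjacent in $G$, and are disjoint otherwise. Conditions (T1), (T2) and (A1) are inherited.

As $\kappa\to0$, two corners of $P^\circ$ tend to the ends of $s$, which lie on $\ell$ strictly beyond the ends of the marked segment. So the angles of $P'$ at the ends of that segment tend to $\pi$. The same is true in the shadow, and any small $\kappa$ will do. ∎

*Proof of Theorem 2.* We may assume that $g\ge3$. Start with the active family for $G_2$ from Lemma 7, whose contact graph is a single edge. Apply Lemma 6 repeatedly, using a 2-frame, a 3-frame, and so on, all taken from Lemma 3. By Lemmas 2 and 3, the chromatic number reaches $k$ while the girth stays at least $g$. Lemma 8 makes the family side-to-side.

Finally, multiply all $z$-coordinates by a small positive number. By (A1), as this number tends to zero, the polygons tend to horizontal and the dihedral angles tend to $\pi$. ∎

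### 4.2 Thickening the Polygons

**Lemma 9.** *Let $G=(V,E)$ be a connected subgraph of the contact graph of an active family. Then there is a closed polyhedral surface of genus $|E|-|V|+1$, with all vertices of degree three or four, whose face adjacency graph contains $G$.*

*Proof.* Represent $G$ as in Lemma 8. Sweep each polygon downwards through a distance $\theta>0$ to obtain a convex prism. Its facets are a top, a bottom, and one vertical *wall* for each side. We choose $\theta$ so small that disjoint polygons give disjoint prisms and disjoint contacts give disjoint walls.

If two polygons touch, then by (A1) their shadows meet only in the shadow of the common side. Their prisms therefore meet exactly in the wall below that side, which is a facet of both. Let $\Sigma$ consist of all facets of all prisms except these shared walls.

Two faces of $\Sigma$ from the same prism are disjoint or meet in a common corner or side. The same holds for faces from two touching prisms, because each of them meets the shared wall in a corner or a side of that wall, or not at all.

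The union of $\Sigma$ is obtained from $|V|$ spheres by removing $|E|$ pairs of open disks with pairwise disjoint closures and gluing each pair of boundary circles. It is thus a closed surface, connected because $G$ is, with Euler characteristic $2|V|-2|E|$. Being embedded in $\mathbb{R}^3$, it is orientable, and its genus is $|E|-|V|+1$. A corner of a shared wall lies in four faces, and every other vertex lies in three.

Next, we check that faces with a common side are not coplanar. This is clear within one prism. Between two prisms, the common side is one of the four sides of their shared wall. At its upper and lower sides, the faces are two tops or two bottoms, and (T1) applies. At a vertical side, the faces are two walls. The angle between their shadows is the sum of two obtuse angles, so it lies strictly between $\pi$ and $2\pi$, and these walls are not coplanar either.

The tops of the prisms are faces of $\Sigma$, and their adjacency graph is $G$. ∎

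*Proof of Theorem 1.* Call $|E|-|V|+1$ the *cycle rank* of a connected graph. Let $k=\max\{1,\log^*\gamma-3\}$. The graph $G_k$ of Lemma 7 has cycle rank at most $\gamma$. This is clear for $k=1$, and otherwise $G_k$ has at most $\mathrm{tow}(\log^*\gamma-1)<\gamma$ edges.

A connected graph of cycle rank $c$ can be colored with $c+2$ colors: use two for a spanning tree and at most one more for each remaining edge. So for $l=k+\gamma+2$, the graph $G_l$ has cycle rank at least $\gamma$.

Starting from a copy of $G_k$ in $G_l$, add the other edges of $G_l$ one at a time, together with their endpoints, keeping the graph connected. Each step raises the cycle rank by at most one. We therefore reach a connected subgraph $G$ of $G_l$ that contains $G_k$ and has cycle rank exactly $\gamma$. Lemma 9 turns $G$ into a closed polyhedral surface of genus $\gamma$ whose faces need at least $\chi(G)\ge k$ colors. ∎

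## 5 Conclusion and Future Work

We have shown that convexity of the faces does not bound the chromatic number of a polyhedral surface, whether or not the surface is closed. The proof's invariant resembles the active front of Duncan *et al.* [8] in the plane. Their bound of six sides per polygon cannot carry over, since side-to-side polygons with at most $s$ sides each can always be colored with $s+1$ colors.

Our surfaces are very large, and the quantitative questions are open. For genus $\gamma$, the number of colors needed in the worst case lies between $\log^*\gamma-3$ and $O(\sqrt\gamma)$. What is its true order of growth? What is the smallest genus for which five or six colors can be necessary? Finally, the largest number of shared sides among $n$ convex polygons is known only to lie between $\Omega(n\log n)$ and $O(n^{5/3})$ [2, 15], and our construction does not narrow this gap.
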